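# A short proof of the oscillation and difference characterizations of Triebel–Lizorkin–Morrey spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hovemann and Weimar characterized the spaces $\mathcal E^s_{u,p,q}$ on $\mathbb R^d$ and on Lipschitz domains by local oscillations and by differences. We prove their theorems directly from the Fourier-analytic definition, using only the maximal inequalities of Fefferman–Stein and Peetre. The oscillation theorem follows from one pointwise estimate and one explicit extension formula, and holds on every open set with the measure density property. The proof also removes their extra restrictions on the exponents and their convexity assumption.

## 1. Results and background

### Notation

Fix $d,N\in\mathbb N$, $0<p\le u<\infty$, $0<q,v,T\le\infty$, $0<R<\infty$, and $s$ with
$$
d\max\Big\{0,\ \frac1p-1,\ \frac1q-1,\ \frac1p-\frac1v,\ \frac1q-\frac1v\Big\}<s<N. \tag{1}
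$$
Infinite exponents have their usual meaning. Implied constants may depend on these parameters, on the domain and on fixed auxiliary choices. Let $\mathcal P$ be the space of polynomials of degree less than $N$. For functions, and for sequences of functions indexed by a subset of $\mathbb Z$, put
$$
\|g\|_{\mathcal M}=\sup_{y\in\mathbb R^d,\ t>0}t^{\frac du-\frac dp}\|g\|_{L^p(B(y,t))},
\qquad
\|(h_j)\|_*=\Big\|\Big(\sum_j2^{jsq}|h_j|^q\Big)^{1/q}\Big\|_{\mathcal M}.
$$
A function on an open set $\Omega$ is extended by zero whenever a Morrey quasi-norm or a maximal function is taken. Allowing only centres $y\in\Omega$, as in [HW1], gives an equivalent quasi-norm, because a ball that meets $\Omega$ lies in a ball of twice the radius centred in $\Omega$.

Let $0\le\varphi_0\in C_c^\infty(\mathbb R^d)$ equal $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge3/2$. Put $\varphi_k=\varphi_0(2^{-k}\cdot)-\varphi_0(2^{1-k}\cdot)$ for $k\ge1$, and let $\Phi_k$ be the convolution kernel of the Fourier multiplier $\varphi_k$. The space $\mathcal E=\mathcal E^s_{u,p,q}(\mathbb R^d)$ consists of all $F\in\mathcal S'$ with
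$$
\|F\|_{\mathcal E}=\|(\Phi_k*F)_{k\ge0}\|_*<\infty .
$$
The space $\mathcal E(\Omega)$ consists of the restrictions $F|_\Omega$, with the quotient quasi-norm.

For $f$ measurable on $\Omega$, $x\in\Omega$ and $t>0$, define
$$
\operatorname{osc}_vf(x,t)=\inf_{P\in\mathcal P}\Big(t^{-d}\int_{B(x,t)\cap\Omega}|f-P|^v\Big)^{1/v},
\qquad
\operatorname{dif}_vf(x,t)=\Big(t^{-d}\int_{V(x,t)}|\Delta_h^Nf(x)|^v\,dh\Big)^{1/v},
$$
where
$$
\Delta_h^Nf(x)=\sum_{\ell=0}^N(-1)^{N-\ell}\binom N\ell f(x+\ell h),\qquad
V(x,t)=\{h:\ |h|<t,\ x+\ell h\in\Omega\text{ for }\ell=0,\dots,N\}.
$$
Put
$$
|f|_{\rm osc}=\Big\|\Big(\int_0^T\big[t^{-s}\operatorname{osc}_vf(\cdot,t)\big]^q\frac{dt}t\Big)^{1/q}\Big\|_{\mathcal M},
$$
and define $|f|_{\rm dif}$ in the same way. Finally, $|f|_0$ denotes **either** of the quantities
$$
\|f\|_{\mathcal M},\qquad \big\|\,\Omega\ni x\mapsto\|f\|_{L^v(B(x,R)\cap\Omega)}\big\|_{\mathcal M}.
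$$

A special Lipschitz domain is the region above the graph of a Lipschitz function. A bounded Lipschitz domain is a bounded domain that coincides, near each boundary point, with a rotated special one. For $d=1$, Lipschitz domains are intervals. All these domains, and $\mathbb R^d$ itself, have the *measure density property*: for some $c>0$,
$$
|B(x,t)\cap\Omega|\ge c\,t^d\qquad(x\in\Omega,\ 0<t\le1). \tag{2}
$$

### Results

**Theorem A.** *Assume (1), and let $\Omega\subseteq\mathbb R^d$ be an open set satisfying (2). Then $\mathcal E(\Omega)$ is the set of all $f\in L^{\max\{1,p,v\}}_{\rm loc}(\Omega)$ with $|f|_0+|f|_{\rm osc}<\infty$, and*
$$
\|f\|_{\mathcal E(\Omega)}\sim|f|_0+|f|_{\rm osc}.
$$

**Theorem B.** *Assume (1), and let $\Omega$ be $\mathbb R^d$ or a special or bounded Lipschitz domain. Then the same conclusion holds with $|f|_{\rm dif}$ in place of $|f|_{\rm osc}$.*

### Previous results

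The best previous results I know in the Morrey scale are due to Hovemann and Weimar [HW1]. Their main theorem [HW1, Theorem 2] is Theorem A for $\mathbb R^d$, and for Lipschitz domains when $v\ge1$. On domains, the choice $|f|_0=\|f\|_{\mathcal M}$ also requires $p\ge1$.

Their Theorem 3 is Theorem B in three cases:

- on $\mathbb R^d$, for $T\ge1$;
- on special Lipschitz domains, under the restrictions on $v$ and $p$ just mentioned;
- on bounded convex Lipschitz domains, for $v=\infty$ and $p,q>1$.

On $\mathbb R^d$, their proof rests on the Hedberg–Netrusov theory [HN] and on [Ho]; see also [YSY]. On special Lipschitz domains it uses Yao's intrinsic Littlewood–Paley characterization [Y] and Triebel's distinguished kernels, and then passes from differences to oscillations. Bounded domains are reached by localization, using multiplier and diffeomorphism theorems. The sequel [HW2] on Besov–Morrey spaces uses the same approach and keeps the restrictions on $v$, $p$ and convexity. I know of no other proof of the full statement.

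For $p=u$, oscillation characterizations are classical [Se, T2]. Shvartsman [Sh] treated sets satisfying (2) in the Banach range. For $p=u$ and $s<1$ there are further results on general sets in [HIT] and, recently, [C].

### What is new

The main contribution is the proof. It uses none of the results above, and no atomic decomposition theorem or Whitney covering. Theorem A is proved for all domains at once, without charts, differences or case distinctions on the exponents. The statements are also stronger: Theorem A needs only (2), and the two theorems remove the restrictions posed as open problems (i) and (ii) in [HW1, Section 6].

Several ideas are borrowed. Treating low frequencies by Taylor's formula and high frequencies by maximal functions is classical [T1, HN]. Building multiscale decompositions from local polynomial approximations, also for exponents below $1$, goes back at least to DeVore and Popov [DP]. Formula (10) is a polynomial version of the extension formula that Saksman and Soto [SS], building on [BSS], use with constants for $s<1$.

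## 2. Three standard inequalities

Put $w=\max\{1,v\}$. By (1), we can fix $0<r<\min\{p,q,w\}$ so close to this minimum that
$$
\sigma:=\frac dr-\frac dw<s .
$$
Put $\rho=\min\{1,r,v\}$. Let $M$ be the Hardy–Littlewood maximal operator and $M_ah=(M|h|^a)^{1/a}$.

**The Fefferman–Stein inequality.** For $0<a<\min\{p,q\}$,
$$
\|(M_ah_j)\|_*\lesssim\|(h_j)\|_* . \tag{3}
$$
This Morrey version is due to Tang and Xu [TX]. We recall how it follows from the boundedness of $M$ on $L^p(\ell^q)$ for $1<p<\infty$, $1<q\le\infty$ [FS].

Replacing $h_j$ by $|2^{js}h_j|^a$ and dividing $p,q,u$ by $a$, we may assume $a=1$, $s=0$ and $p,q>1$. Let $h=\|(h_j)\|_{\ell^q}$. On a ball $B$ of radius $t$,
$$
Mh_j\lesssim M(1_{2B}h_j)+\sum_{m\ge1}\frac1{|2^mB|}\int_{2^mB}|h_j| .
$$
The first terms have $L^p(\ell^q)$ norm $\lesssim\|h\|_{L^p(2B)}\lesssim t^{d/p-d/u}\|h\|_{\mathcal M}$. By Minkowski and Hölder, the second terms have $\ell^q$ norm $\lesssim\sum_m(2^mt)^{-d/u}\|h\|_{\mathcal M}\lesssim t^{-d/u}\|h\|_{\mathcal M}$. This gives (3).

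**Peetre's inequality.** For a sequence of smooth functions $g_j$, write
$$
g_j^*(x)=\max_{|\alpha|\le N}\ \sup_{y\in\mathbb R^d}\frac{2^{-j|\alpha|}|\partial^\alpha g_j(x+y)|}{(1+2^j|y|)^{d/r}} .
$$
If $g_j\in\mathcal S'$ has Fourier support in $\{|\xi|\le2^{j+1}\}$, then
$$
g_j^*\lesssim M_rg_j . \tag{4}
$$
For Schwartz functions this is [T1, Theorem 1.3.1], rescaled and applied to successive derivatives. In general, apply that theorem to $\eta(\varepsilon\,\cdot)g_j$, where $\hat\eta\in C_c^\infty$ and $\eta(0)=1$, and let $\varepsilon\to0$.

**A Remez-type inequality.** Let $B$ be a ball of radius $t$, and let $E\subset B$ be measurable with $|E|\ge ct^d$. Then, with a constant depending on $c$,
$$
\max_\alpha\ t^{|\alpha|}\sup_B|\partial^\alpha P|\lesssim\Big(t^{-d}\int_E|P|^\rho\Big)^{1/\rho}\qquad(P\in\mathcal P). \tag{5}
$$
To see this, rescale to the unit ball and normalize the left side to be $1$. There is $\delta>0$ such that $|B\cap\{|P|<\delta\}|\le c/2$ for all normalized $P$. Otherwise, compactness would give a nonzero polynomial vanishing on a set of positive measure. Hence $\int_E|P|^\rho\ge\delta^\rho c/2$.

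## 3. Proof of Theorem A

### Summing smooth pieces

The first lemma serves both directions of both theorems.

**Lemma 1.** *Let $g_j\in C^\infty(\mathbb R^d)$, $j\ge0$, satisfy $A:=\|(g_j^*)\|_*<\infty$. Then $\sum_jg_j$ converges almost everywhere and in $\mathcal S'$ to a function $F\in L^w_{\rm loc}$. With $\Omega=\mathbb R^d$ and either choice of $|F|_0$,*
$$
\|F\|_{\mathcal E}+|F|_0+|F|_{\rm osc}+|F|_{\rm dif}\lesssim A .
$$

*Proof.* Set $g_j=0$ for $j<0$. Put $H_j=g_j^*+M_rg_j$ and
$$
G_k=\sum_{j<k}2^{(j-k)N}H_j+\sum_{j\ge k}2^{(j-k)\sigma}H_j\qquad(k\in\mathbb Z).
$$
With $\varepsilon=\min\{N-s,s-\sigma\}>0$ we have $2^{ks}G_k\le\sum_j2^{-\varepsilon|j-k|}2^{js}H_j$. Convolution with $(2^{-\varepsilon|j|})$ is bounded on $\ell^q(\mathbb Z)$ for all $0<q\le\infty$. So (3) and $|g_j|\le g_j^*$ give
$$
\|(G_k)_{k\in\mathbb Z}\|_*\lesssim A. \tag{6}
$$

Fix $x\in\mathbb R^d$, $k\in\mathbb Z$ and $\lambda\ge1$. Let $B=B(x,\lambda2^{-k})$ and write $[g]_a=|B|^{-1/a}\|g\|_{L^a(B)}$. Let $\pi_j\in\mathcal P$ be the Taylor polynomial of $g_j$ at $x$ of order $N-1$. For $j<k$, Taylor's formula gives
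$$
[g_j-\pi_j]_w\le[g_j-\pi_j]_\infty\lesssim\lambda^{N+d/r}\,2^{(j-k)N}H_j(x).
$$
For $j\ge k$ we have $[g_j]_\infty\lesssim(\lambda2^{j-k})^{d/r}H_j(x)$ and $[g_j]_r\le H_j(x)$. Hence
$$
[g_j]_w\le[g_j]_\infty^{1-r/w}\,[g_j]_r^{r/w}\lesssim\lambda^\sigma2^{(j-k)\sigma}H_j(x).
$$

Take $k=0$ and any $x$ with $G_0(x)<\infty$. The last bound shows that $\sum_j|g_j|$ lies in $L^w_{\rm loc}$ and that its integral over $B(x,\lambda)$ grows at most polynomially in $\lambda$. This proves the convergence claims.

Now put $P_{x,k}=\sum_{j<k}\pi_j$, which is zero for $k\le0$. Summing the two bounds gives the key estimate
$$
\Big(\frac1{|B|}\int_B|F-P_{x,k}|^w\Big)^{1/w}\lesssim\lambda^{N+d/r}G_k(x),\qquad B=B(x,\lambda2^{-k}). \tag{7}
$$
Since $\pi_j(x)=g_j(x)$, we also have, for almost every $x$,
$$
|F(x)-P_{x,k}(x)|\le\sum_{j\ge k}|g_j(x)|\le G_k(x). \tag{8}
$$
By (6), the following four pointwise bounds finish the proof. They use $w\ge1$ and $w\ge v$.

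*Fourier pieces.* For $k\ge1$ all moments of $\Phi_k$ vanish, and $P_{x,0}=0$. Thus $\Phi_k*F(x)=\Phi_k*(F-P_{x,k})(x)$ for all $k\ge0$. By rapid decay,
$$
|\Phi_k|\lesssim\sum_{m\ge0}2^{-m(N+d/r+1)}\frac{1_{B(0,2^{m-k})}}{|B(0,2^{m-k})|}.
$$
So (7) with $\lambda=2^m$ gives $|\Phi_k*F(x)|\lesssim G_k(x)$.

*Lower-order terms.* With $k=0$, (8) gives $|F(x)|\le G_0(x)$, and (7) gives $\|F\|_{L^v(B(x,R))}\lesssim G_0(x)$.

*Oscillations.* For $2^{-k-1}<t\le2^{-k}$, (7) with $\lambda=1$ gives $\operatorname{osc}_vF(x,t)\lesssim G_k(x)$.

*Differences.* For the same $t$, expand $\Delta_h^NF(x)=\Delta_h^N(F-P_{x,k})(x)$. Use (8) for the term $\ell=0$, and (7) with $\lambda=\ell$ for the others. This gives $\operatorname{dif}_vF(x,t)\lesssim G_k(x)$. ∎

### The extension

**Lemma 2.** *Let $\Omega$ satisfy (2), let $f$ be measurable on $\Omega$, and fix an integer $J\ge4$. For $x\in\Omega$ put*
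$$
a_J(x)=\|f\|_{L^\rho(B(x,2^{4-J})\cap\Omega)},\qquad a_j(x)=\operatorname{osc}_\rho f(x,2^{4-j})\quad(j>J).
$$
*If $A:=\|(a_j)_{j\ge J}\|_*<\infty$, then there is a function $F\in\mathcal E$ with $F=f$ almost everywhere on $\Omega$ and $\|F\|_{\mathcal E}\lesssim A$. The constant may depend on $J$.*

*Proof.* **Construction.** Fix $0\le\psi\in C_c^\infty(B(0,1))$ whose translates by the lattice $d^{-1}\mathbb Z^d$ sum to $1$. For $j\ge J$, let $\mathcal B_j$ be the family of those balls $B=B(2^{-j}z,2^{-j})$, $z\in d^{-1}\mathbb Z^d$, that meet $\Omega$. For such a ball put
$$
\psi_B=\psi(2^j\cdot-z),\qquad E_B=3B\cap\Omega,\qquad m_B=\inf_{E_B}a_j .
$$
Then $\sum_{B\in\mathcal B_j}\psi_B=1$ on $\Omega$, and the balls $3B$, $B\in\mathcal B_j$, have bounded overlap. By (2), $|E_B|\sim2^{-jd}$.

Since $a_J$ is finite at some point of $E_B$, we have $f\in L^\rho(E_B)$. Choose $P_B\in\mathcal P$ minimizing $\int_{E_B}|f-P|^\rho$. A minimizer exists because $\mathcal P$ is finite-dimensional.

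Let $j>J$, and suppose that $B\in\mathcal B_j$ meets $B'\in\mathcal B_{j-1}$. Every $B\in\mathcal B_j$ meets at least one such $B'$. Then $E_B\subset E_{B'}\subset B(x,2^{4-j})$ for every $x\in E_B$. By minimality,
$$
\int_{E_B}|f-P_B|^\rho\le\int_{E_{B'}}|f-P_{B'}|^\rho\lesssim2^{-jd}m_B^\rho . \tag{9}
$$

Define smooth functions on all of $\mathbb R^d$ by $g_j=0$ for $j<J$ and
$$
g_J=\sum_{B\in\mathcal B_J}\psi_BP_B,\qquad
g_j=\sum_{B\in\mathcal B_j}\ \sum_{B'\in\mathcal B_{j-1}}\psi_B\,\psi_{B'}\,(P_B-P_{B'})\quad(j>J). \tag{10}
$$
On $\Omega$ these functions telescope. Outside $\Omega$ they need not telescope, but for $j>J$ they still involve only differences of neighbouring polynomials. This is why the boundary needs no separate treatment.

**The norm estimate.** For intersecting $B,B'$ as above, (9) gives $\int_{E_B}|P_B-P_{B'}|^\rho\lesssim2^{-jd}m_B^\rho$. For $B\in\mathcal B_J$, minimality gives $\int_{E_B}|P_B|^\rho\le2\int_{E_B}|f|^\rho\le2m_B^\rho$. Apply (5) to $E_B\subset3B$ and use Leibniz's rule to obtain
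$$
2^{-j|\alpha|}|\partial^\alpha g_j|\lesssim\sum_{B\in\mathcal B_j}m_B1_B\qquad(|\alpha|\le N,\ j\ge J).
$$
If $x,y\in\mathbb R^d$ and $x+y\in B$, then $E_B\subset B(x,|y|+4\cdot2^{-j})$. Therefore
$$
m_B\le\Big(\frac1{|E_B|}\int_{E_B}a_j^r\Big)^{1/r}\lesssim(1+2^j|y|)^{d/r}M_ra_j(x).
$$
Thus $g_j^*\lesssim M_ra_j$. By (3) and Lemma 1, $F=\sum_jg_j$ converges almost everywhere and $\|F\|_{\mathcal E}\lesssim A$.

**$F$ extends $f$.** On $\Omega$ both partitions of unity in (10) sum to $1$. Hence
$$
S_j:=g_J+\dots+g_j=\sum_{B\in\mathcal B_j}\psi_BP_B\quad\text{on }\Omega .
$$
Let $U$ be any ball of radius $1$. By (9) and $\rho<p$, for $j>J$,
$$
\int_{U\cap\Omega}|f-S_j|^\rho
\le\sum_{\substack{B\in\mathcal B_j\\B\cap U\ne\emptyset}}\int_{E_B}|f-P_B|^\rho
\lesssim\int_{2U}a_j^\rho\lesssim\|a_j\|_{\mathcal M}^\rho\le(2^{-js}A)^\rho .
$$
The right side tends to $0$, and $S_j\to F$ almost everywhere. By Fatou's lemma, $F=f$ almost everywhere on $\Omega$. ∎

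### Conclusion

Let $f=F|_\Omega$ with $F\in\mathcal E$, and put $g_j=\Phi_j*F$. Then $F=\sum_jg_j$ in $\mathcal S'$, and $\|(g_j^*)\|_*\lesssim\|F\|_{\mathcal E}$ by (4) and (3). Lemma 1 shows that $F\in L^w_{\rm loc}$ and $\|F\|_{\mathcal M}<\infty$, so $F\in L_{\rm loc}^{\max\{1,p,v\}}$. Restriction to $\Omega$ does not increase $|\cdot|_0$, $|\cdot|_{\rm osc}$ or $|\cdot|_{\rm dif}$. Taking the infimum over $F$ in the estimate of Lemma 1, we get
$$
|f|_0+|f|_{\rm osc}+|f|_{\rm dif}\lesssim\|f\|_{\mathcal E(\Omega)}. \tag{11}
$$

Conversely, let $|f|_0+|f|_{\rm osc}<\infty$. Choose $J\ge4$ with $2^{4-J}\le\min\{R,T\}$. We have $a_J(x)\lesssim\|f\|_{L^v(B(x,R)\cap\Omega)}$ by Hölder's inequality, and also $a_J\lesssim M_\rho f$. Together with (3), this gives, for either choice of $|f|_0$,
$$
\|a_J\|_{\mathcal M}\lesssim|f|_0 . \tag{12}
$$
For $j>J$ and $2^{4-j}<t<2^{5-j}$, Hölder's inequality gives $a_j\lesssim\operatorname{osc}_vf(\cdot,t)$. These intervals are disjoint and lie in $(0,T)$, so $\|(a_j)_{j>J}\|_*\lesssim|f|_{\rm osc}$. By Lemma 2, $f\in\mathcal E(\Omega)$ and $\|f\|_{\mathcal E(\Omega)}\lesssim|f|_0+|f|_{\rm osc}$. This proves Theorem A. ∎

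## 4. Proof of Theorem B

One direction is contained in (11). For the other we bound oscillations by differences, using an averaged form of Whitney's inequality. Inequalities of this kind are well known; see [B], [St] and [HN, Theorem A.1]. For completeness we give a proof by the usual compactness method, preceded by a truncation that handles $\rho<1$.

**Lemma 3.** *Let $K\subset\mathbb R^d$ be nonempty, bounded, open and convex, and put $W_y=(K-y)/N$ for $y\in K$. For $f\in L^\rho(K)$,*
$$
\inf_{P\in\mathcal P}\int_K|f-P|^\rho\le C_KD(f),\qquad D(f):=\int_K\frac1{|W_y|}\int_{W_y}|\Delta_h^Nf(y)|^\rho\,dh\,dy .
$$
*The same constant works for all translates, rotations and dilates of $K$.*

*Proof.* The last assertion follows by a change of variables. Note that $|W_y|=\mu:=N^{-d}|K|$, and that $y+\ell h\in K$ for $h\in W_y$ and $0\le\ell\le N$. Also, $D$ is subadditive and $D(g)\lesssim\int_K|g|^\rho$.

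Suppose the inequality fails. Subtracting best approximations and normalizing, we find $f_n$ with
$$
\int_K|f_n|^\rho=\inf_{P\in\mathcal P}\int_K|f_n-P|^\rho=1,\qquad D(f_n)\to0 .
$$

*Truncation.* Fix $\Lambda$ with $N\Lambda^{-\rho}\le\mu/2$, and let $y\in K$. By Chebyshev's inequality, the set of $h\in W_y$ with $|f_n(y+\ell h)|\le\Lambda$ for all $\ell=1,\dots,N$ has measure at least $\mu/2$. If $|f_n(y)|>2^{N+1}\Lambda$, these $h$ satisfy $|\Delta_h^Nf_n(y)|\ge|f_n(y)|/2$. Hence the functions $b_n=f_n1_{\{|f_n|\le2^{N+1}\Lambda\}}$ satisfy
$$
\int_K|f_n-b_n|^\rho\lesssim D(f_n)\to0 .
$$
It follows that $D(b_n)\to0$. Since the $b_n$ are uniformly bounded and $\rho\le1$, also $\int_K\int_{W_y}|\Delta_h^Nb_n(y)|\,dh\,dy\to0$.

*Compactness.* Pass to a subsequence with $b_n\to b$ weak-$*$ in $L^\infty(K)$. We have
$$
b_n(y)=\frac{(-1)^N}\mu\int_{W_y}\Delta_h^Nb_n(y)\,dh-\sum_{\ell=1}^N\frac{(-1)^\ell}\mu\binom N\ell\int_{W_y}b_n(y+\ell h)\,dh .
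$$
The first term tends to $0$ in $L^1(K)$. The other terms are uniformly bounded and converge for every $y$, by weak-$*$ convergence. So $b_n$ converges in $L^1(K)$, necessarily to $b$. Consequently $\int_K|f_n-b|^\rho\to0$, and $\Delta_h^Nb(y)=0$ for almost all pairs $y\in K$, $h\in W_y$.

For $\eta\in C_c^\infty(K)$ this gives $\int b\,\Delta_{-h}^N\eta=0$ for almost all small $h$, and hence for all small $h$ by continuity. Replace $h$ by $\varepsilon h$, divide by $\varepsilon^N$ and let $\varepsilon\to0$. We obtain $(h\cdot\nabla)^Nb=0$ in $\mathcal D'(K)$ for every $h$. Thus all derivatives of $b$ of order $N$ vanish, and $b\in\mathcal P$. This contradicts the normalization of $f_n$. ∎

**Lemma 4.** *Let $\Omega$ be as in Theorem B. There are $C_0,t_0>0$ such that, whenever $|f|^\rho$ is integrable on bounded subsets of $\Omega$,*
$$
\operatorname{osc}_\rho f(x,t)\lesssim M_\rho\big[\operatorname{dif}_\rho f(\cdot,C_0t)\big](x)\qquad(x\in\Omega,\ 0<t\le t_0).
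$$

*Proof.* There are $\delta,L>0$ with the following property. For each $x\in\Omega$, either $B(x,\delta)\subset\Omega$, or $\Omega$ coincides in $B(x,\delta)$ with the region above a rotated $L$-Lipschitz graph. For bounded domains this follows by compactness. Let $e$ be any unit vector in the first case, and the upward unit vector in the second.

Put $\kappa=(1+L)(N+1)$, $C_0=2(N\kappa+N+1)$ and $t_0=\delta/C_0$. For $t\le t_0$, the convex set
$$
K=\bigcup_{\tau\in[1,N]}B\big(x+\tau\kappa te,\ (N+1)t\big)
$$
lies in $B(x,C_0t/2)$. It also lies in $\Omega$: the shift by $\tau\kappa te$ raises the height above the graph by at least $\kappa t$, and a displacement of length less than $(N+1)t$ lowers it by less than $\kappa t$. All these sets $K$ are similar to one another, and $W_y\subset V(y,C_0t)$ for $y\in K$. So Lemma 3 gives $P\in\mathcal P$ with
$$
\int_K|f-P|^\rho\lesssim\int_K\operatorname{dif}_\rho f(y,C_0t)^\rho\,dy .
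$$

Now let $y\in B(x,t)\cap\Omega$ and $h\in B(\kappa te,t)$. Then $y+\ell h\in K$ for $\ell=1,\dots,N$, so $h\in V(y,C_0t)$. Since $\Delta_h^NP=0$,
$$
|(f-P)(y)|^\rho\lesssim|\Delta_h^Nf(y)|^\rho+\sum_{\ell=1}^N|(f-P)(y+\ell h)|^\rho .
$$
Averaging in $h$ gives
$$
|(f-P)(y)|^\rho\lesssim\operatorname{dif}_\rho f(y,C_0t)^\rho+t^{-d}\int_K|f-P|^\rho .
$$
Integrating in $y$, we obtain
$$
\int_{B(x,t)\cap\Omega}|f-P|^\rho\lesssim\int_{B(x,C_0t)\cap\Omega}\operatorname{dif}_\rho f(y,C_0t)^\rho\,dy .
$$
Division by $t^d$ proves the lemma. ∎

To finish the proof of Theorem B, let $|f|_0+|f|_{\rm dif}<\infty$. Then $|f|^\rho$ is integrable on bounded subsets of $\Omega$. This is clear if $|f|_0=\|f\|_{\mathcal M}$. For the other choice, the points $x\in\Omega$ with $f\in L^v(B(x,R)\cap\Omega)$ are dense in $\Omega$, so finitely many such balls cover any bounded subset of $\Omega$.

Choose $J\ge4$ with $2^{4-J}\le\min\{t_0,R,T/C_0\}$. By Lemma 4 and (3),
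$$
\|(a_j)_{j>J}\|_*\lesssim\big\|\big(\operatorname{dif}_\rho f(\cdot,C_02^{4-j})\big)_{j>J}\big\|_*\lesssim|f|_{\rm dif}.
$$
The last step uses Hölder's inequality in the form $\operatorname{dif}_\rho f(\cdot,C_02^{4-j})\lesssim\operatorname{dif}_vf(\cdot,t)$ for $C_02^{4-j}<t<C_02^{5-j}$. Together with (12), Lemma 2 gives $f\in\mathcal E(\Omega)$ and $\|f\|_{\mathcal E(\Omega)}\lesssim|f|_0+|f|_{\rm dif}$. ∎

## References

The proofs depend only on [FS] and [T1, Theorem 1.3.1]. The other works are cited for credit and comparison.

- **[B]** Yu. A. Brudnyi, *A multidimensional analog of a theorem of Whitney*, Math. USSR-Sb. 11 (1970), 157–170.
- **[BSS]** M. Bonk, E. Saksman, T. Soto, *Triebel–Lizorkin spaces on metric spaces via hyperbolic fillings*, arXiv:1411.5906.
- **[C]** A. Y. Chikalov, *Traces of Besov and Lizorkin–Triebel spaces to thick subsets of $\mathbb R^n$*, arXiv:2609.19520.
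- **[DP]** R. A. DeVore, V. A. Popov, *Interpolation of Besov spaces*, Trans. Amer. Math. Soc. 305 (1988), 397–414.
- **[FS]** C. Fefferman, E. M. Stein, *Some maximal inequalities*, Amer. J. Math. 93 (1971), 107–115.
- **[HIT]** T. Heikkinen, L. Ihnatsyeva, H. Tuominen, *Measure density and extension of Besov and Triebel–Lizorkin functions*, arXiv:1409.0379.
- **[HN]** L. I. Hedberg, Yu. Netrusov, *An axiomatic approach to function spaces, spectral synthesis, and Luzin approximation*, Mem. Amer. Math. Soc. 188 (2007), no. 882.
- **[Ho]** M. Hovemann, *Triebel–Lizorkin–Morrey spaces and differences*, Math. Nachr. 295 (2022), 725–761.
- **[HW1]** M. Hovemann, M. Weimar, *Oscillations and differences in Triebel–Lizorkin–Morrey spaces*, arXiv:2306.15239.
- **[HW2]** M. Hovemann, M. Weimar, *Oscillations and differences in Besov–Morrey and Besov-type spaces*, arXiv:2405.20662.
- **[Se]** A. Seeger, *A note on Triebel–Lizorkin spaces*, Banach Center Publ. 22 (1989), 391–400.
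- **[Sh]** P. Shvartsman, *Local approximations and intrinsic characterization of spaces of smooth functions on regular subsets of $\mathbb R^n$*, Math. Nachr. 279 (2006), 1212–1241.
- **[SS]** E. Saksman, T. Soto, *Traces of Besov, Triebel–Lizorkin and Sobolev spaces on metric spaces*, arXiv:1606.08729.
- **[St]** È. A. Storozhenko, *On the approximation by algebraic polynomials of functions of class $L^p$, $0<p<1$*, Math. USSR-Izv. 11 (1977), 613–623.
- **[T1]** H. Triebel, *Theory of Function Spaces*, Birkhäuser, 1983.
- **[T2]** H. Triebel, *Theory of Function Spaces II*, Birkhäuser, 1992.
- **[TX]** L. Tang, J. Xu, *Some properties of Morrey type Besov–Triebel spaces*, Math. Nachr. 278 (2005), 904–917.
- **[Y]** L. Yao, *Some intrinsic characterizations of Besov–Triebel–Lizorkin–Morrey-type spaces on Lipschitz domains*, J. Fourier Anal. Appl. 29 (2023), Art. 24.
- **[YSY]** W. Yuan, W. Sickel, D. Yang, *Morrey and Campanato Meet Besov, Lizorkin and Triebel*, Lecture Notes in Math. 2005, Springer, 2010.
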